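\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\RAD}{rad}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\C}{\mathcal{C}}

\begin{document}
\title[Extensions for Symmetric and General Linear Groups]
{Specht Modules and Extensions of Simple Modules for Symmetric and General Linear Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Symmetric group; Schur algebra; Specht module; Ext--quiver; row removal; Jucys--Murphy operators.}

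\begin{abstract}
In every characteristic $p\ge5$, an infinite family of non--split extensions between simple modules for symmetric groups is constructed by lifting a hook Specht module for $\Sym_{2p}$ to larger symmetric groups. These extensions do not come from the general linear groups, and they disprove D.~Hemmer's conjecture that first row removal induces an injection on $\Ext^1$. The $p$--restricted partitions involved have first part $p+1$. This value is shown to be the least possible: in odd characteristic, the Schur functor is bijective on $\Ext^1$ between simple modules whose $p$--restricted highest weights have first part at most $p$.
\end{abstract}

\maketitle

\section{Introduction}
Let $\Bbbk$ be an algebraically closed field of odd characteristic $p$, let $\alpha,\beta$ be $p$--restricted partitions of $n$, and let $d\ge n$. We study the injection
\begin{align}\label{schurmap}
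\Ext^1_{\GL_d}(L(\alpha),L(\beta))\longrightarrow\Ext^1_{\Sym_n}(D_\alpha,D_\beta)
\end{align}
induced by the Schur functor, and prove that
\begin{enumerate}
\item the map \eqref{schurmap} is bijective whenever $\alpha_1,\beta_1\le p$, and
\item if $p\ge5$, $a$ is a positive multiple of $p^2$, and
\begin{align}\label{pair}
\alpha=(p+1,3,2^{p-2},1^{a-p}),\qquad \beta=(p+1,2^{p},1^{a-p-1}),
\end{align}
then the left hand side of \eqref{schurmap} is zero, while the right hand side has dimension one.
\end{enumerate}
The Ext--quiver of a symmetric group in odd characteristic therefore need not be a full subquiver of the Ext--quiver of the Schur algebra. This settles the question of the surjectivity of \eqref{schurmap}, which is left open by the comparison theorems of \cite{DEN}, \cite{KN} and \cite{KS}. For $\alpha_1,\beta_1<p$, surjectivity follows from the work of A.~Kleshchev and J.~Sheth \cite{KS}.

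The pairs \eqref{pair} also disprove the row removal conjecture of D.~Hemmer \cite{Hem}, stated below as Conjecture~\ref{hemmer}. Hemmer proved his conjecture for first rows of length less than $p$. We show that it holds for length $p$ and, when $p\ge5$, fails for length $p+1$. No counterexample is obtained for $p=3$.

The method behind (2) resembles that of J.~Enyang's paper \cite{En}. There, a cell module is filtered under repeated restriction, and the eigenvalues of the Jucys--Murphy operators along the resulting paths rule out composition factors, giving semisimplicity criteria. We use a similar device to rule out all but two composition factors in a subquotient of a Specht module which is known not to be semisimple.

The article is arranged in the following way.
\begin{enumerate}
\item Section~\ref{prelim} fixes notation and collects the results on symmetric groups which are used later.
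\item Section~\ref{schur} recalls the Schur functor and Hemmer's conjecture.
\item Theorem~\ref{positive} shows that \eqref{schurmap} is bijective for first parts at most $p$.
\item Section~\ref{restriction} sets up the lifting procedure and describes its behaviour under restriction.
\item In Section~\ref{jm}, the Jucys--Murphy operators are used to locate trivial composition factors of certain Specht modules.
\item Theorem~\ref{main} gives the counterexamples.
\item Section~\ref{questions} records two remaining questions.
\end{enumerate}

\section{Preliminaries}\label{prelim}
\subsection{Partitions and Residues}
A partition $\lambda=(\lambda_1,\lambda_2,\dots)$ is identified with its set of nodes $\{(r,c):1\le c\le\lambda_r\}$. We write $\lambda'$ for the conjugate partition, $\bar\lambda=(\lambda_2,\lambda_3,\dots)$, and $\unrhd$ for the dominance order. A partition is \emph{$p$--regular} if no non--zero part occurs $p$ or more times, and \emph{$p$--restricted} if its conjugate is $p$--regular.

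The \emph{residue} of $(r,c)$ is $c-r\in\mathbb{Z}/p\mathbb{Z}$, and a node of residue $i$ is an \emph{$i$--node}. A removable $i$--node $A$ is \emph{normal} if the addable $i$--nodes $B$ above $A$ can be assigned distinct removable $i$--nodes $C_B$, with $C_B$ strictly between $B$ and $A$. We shall only need the following consequence: a removable $i$--node with no addable $i$--node above it is normal.

\subsection{Modules for the Symmetric Group}
Modules are finite dimensional left modules over $\Bbbk$, and $p$ is always odd. As in \cite{J}, let $M^\lambda$ be the permutation module on $\lambda$--tabloids, with its standard bilinear form, and let $S^\lambda\subseteq M^\lambda$ be the Specht module. Both are defined over $\mathbb{Z}$, where $S^\lambda$ is a pure sublattice of $M^\lambda$. For $p$--regular $\lambda$, the module $S^\lambda$ has simple head $D^\lambda=S^\lambda/(S^\lambda\cap S^{\lambda\perp})$. The $D^\lambda$ are self--dual and are all the simple modules. For $p$--restricted $\alpha$, put
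\begin{align}\label{labels}
D_\alpha=D^{\alpha'}\otimes\operatorname{sgn}.
\end{align}
Since $\Sym_n$ is generated by involutions, it has no non--trivial $p$--group as a quotient. Hence $\Sym_n$ acts trivially on any module whose composition factors are all trivial.

The following facts are in Sections~12, 13, 21 and 24 of \cite{J}.
\begin{theorem}\label{james}
Let $\lambda$ be a partition.
\begin{enumerate}
\item If $D^\kappa$ is a composition factor of $S^\lambda$, then $\kappa\unrhd\lambda$, and $\kappa$ and $\lambda$ have equally many $i$--nodes for each $i$.
\item The module $S^\lambda$ is indecomposable.
\item If $a$ is a positive multiple of $p^2$, then $S^{(a-1,p)}$ has a trivial submodule.
\end{enumerate}
\end{theorem}

The hook Specht modules $S^{(m-c,1^c)}\cong\bigwedge^cS^{(m-1,1)}$ were analysed by M.~Peel \cite{Peel}; see also Theorem~24.1 of \cite{J}.
\begin{theorem}\label{peel}
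If $p\nmid m$, then each $S^{(m-c,1^c)}$ is simple. If $p\mid m$, then there are pairwise non--isomorphic simple modules $E_0,\dots,E_{m-2}$ such that $S^{(m-c,1^c)}$ has composition factors $E_{c-1}$ and $E_c$, where $E_{-1}=E_{m-1}=0$.
\end{theorem}
For $m=2p$, induction gives $E_c=D^{(2p-c,1^c)}$ when $c<p$. By G.~James's regularisation theorem \cite{J2}, the module $D^{(p,2,1^{p-2})}$ is a composition factor of $S^{(p,1^p)}$. Thus the composition factors of $S^{(p,1^p)}$ are
\begin{align}\label{hookfactors}
E_{p-1}=D^{(p+1,1^{p-1})}\qquad\text{and}\qquad E_p=D^{(p,2,1^{p-2})}.
\end{align}

The Jucys--Murphy operators are $L_k=\sum_{j<k}(j,k)$, for $1\le k\le n$. Their action on Specht modules was found by G.~Murphy \cite{Mur}.
\begin{theorem}\label{murphy}
The module $S^\lambda$ has an ordered basis, indexed by the standard $\lambda$--tableaux, on which every $L_k$ acts triangularly. The diagonal entry of $L_k$ at a tableau $\mathfrak{t}$ is the residue of the node of $\mathfrak{t}$ containing $k$.
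\end{theorem}

For an $\Sym_n$--module $V$, let $e_iV$ be the generalised $i$--eigenspace of $L_n$, regarded as an $\Sym_{n-1}$--module. The functor $e_i$ is exact and has an exact two--sided adjoint $f_i$. There is also an exact functor $e_i^{(2)}$ with $e_i^2\cong e_i^{(2)}\oplus e_i^{(2)}$. For these facts, and for the branching rules of James and Kleshchev below, see Sections~9 and~17 of \cite{J} and Chapter~11 of \cite{K}.
\begin{theorem}\label{branching}
Let $\lambda$ be a partition.
\begin{enumerate}
\item The module $e_iS^\lambda$ has a filtration with one factor $S^{\lambda\setminus A}$ for each removable $i$--node $A$. The module $f_iS^\lambda$ has a filtration with one factor $S^{\lambda\cup B}$ for each addable $i$--node $B$.
\item Suppose that $\lambda$ is $p$--regular. Then $e_i^rD^\lambda\ne0$ if and only if $\lambda$ has at least $r$ normal $i$--nodes. If $A$ is the only normal $i$--node, then $e_iD^\lambda\cong D^{\lambda\setminus A}$.
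\end{enumerate}
\end{theorem}

\section{The Schur Algebras}\label{schur}
Let $d\ge n$. The Schur algebra $S=S(d,n)$ is the endomorphism algebra of $\bigoplus_\gamma M^\gamma$, where $\gamma$ runs over the compositions of $n$ with $d$ non--negative parts. Its modules are the polynomial $\GL_d$--modules of degree $n$, and these are closed under extensions among rational modules. We refer to \cite{Green} and to Chapter~II.A of \cite{Jan}.

Let $\xi_\gamma\in S$ be the projection onto $M^\gamma$, so that $V_\gamma=\xi_\gamma V$ is the $\gamma$--weight space of an $S$--module $V$. Put $\xi=\xi_{(1^n)}$. Then $\xi S\xi\cong\Bbbk\Sym_n$, and $V\mapsto\xi V$ is the \emph{Schur functor}. It takes the simple module $L(\alpha)$ of highest weight $\alpha$ to $D_\alpha$ if $\alpha$ is $p$--restricted, and to zero otherwise.

Write $x_\gamma$ for the sum of the elements of the Young subgroup $\Sym_\gamma$, and $x_m$ for the sum of the elements of $\Sym_m$. Given an $\Sym_n$--module $M$, let $J(M)$ be the quotient of $S\xi\otimes_{\xi S\xi}M$ by its largest submodule annihilated by $\xi$. This is the intermediate extension of $M$, in the sense of \cite{BBD}. We have $\xi J(M)=M$ and $J(D_\alpha)\cong L(\alpha)$. The weight spaces have the following standard description.

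\begin{lemma}\label{weights}
There is an isomorphism $J(M)_\gamma\cong x_\gamma M$. It intertwines permutations of the coordinates at which $\gamma$ equals $1$ with the corresponding permutations in $\Sym_n$.
\end{lemma}
\begin{proof}
Let $u:M^{(1^n)}\to M^\gamma$ and $v:M^\gamma\to M^{(1^n)}$ be the natural surjection and injection, so that $vu=x_\gamma$. As $M^{(1^n)}$ is both projective and injective, $\xi_\gamma S\xi=u\,\xi S\xi$ and $\xi S\xi_\gamma=\xi S\xi\,v$. Since $M$ generates $J(M)$, the first equality gives $J(M)_\gamma=uM$. Since $\xi$ annihilates no non--zero submodule of $J(M)$, the second shows that $v$ is injective on $J(M)_\gamma$. Thus $v$ is the required isomorphism, and it has the stated equivariance by its definition.
\end{proof}

If $V$ is a polynomial module, let $V^{[m]}$ be the $\GL_{d-1}$--module formed by its weight spaces with first coordinate $m$. By II.2.11 of \cite{Jan},
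\begin{align}\label{slice}
L(\alpha)^{[\alpha_1]}\cong L(\bar\alpha).
\end{align}
Part (1) of the next proposition is in \cite{DEN}, and part (2) is due to Hemmer \cite{Hem}. We include the short proofs.

\begin{proposition}\label{injections}
Let $\alpha$ and $\beta$ be partitions of $n$.
\begin{enumerate}
\item If $\alpha$ and $\beta$ are $p$--restricted, then \eqref{schurmap} is injective.
\item If $\alpha_1=\beta_1=m$, then the functor $V\mapsto V^{[m]}$ induces an injection
\begin{align*}
\Ext^1_{\GL_d}(L(\alpha),L(\beta))\longrightarrow\Ext^1_{\GL_{d-1}}(L(\bar\alpha),L(\bar\beta)).
\end{align*}
\end{enumerate}
\end{proposition}
\begin{proof}
Let $0\to L(\beta)\to V\to L(\alpha)\to0$ be exact. In (1), suppose that $X$ is a complement to $D_\beta$ in $\xi V$. The submodule $W$ of $V$ generated by $X$ satisfies $\xi W=X$.

In (2), suppose that $X$ is a complement to $L(\bar\beta)$ in $V^{[m]}$. No weight of $V$ has first coordinate greater than $m$. Hence the submodule $W$ generated by $X$ is spanned by $X$ and its images under operators which lower the first coordinate, and $W^{[m]}=X$.

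In both cases $W$ is non--zero and does not contain $L(\beta)$, so the sequence splits.
\end{proof}

Hemmer proved the analogue of (2) for symmetric groups when $m<p$, and proposed the general statement \cite{Hem}.
\begin{conjecture}[Hemmer]\label{hemmer}
If $\alpha$ and $\beta$ are $p$--restricted partitions of $n$ with $\alpha_1=\beta_1=m$, then there is an injection
\begin{align*}
\Ext^1_{\Sym_n}(D_\alpha,D_\beta)\longrightarrow\Ext^1_{\Sym_{n-m}}(D_{\bar\alpha},D_{\bar\beta}).
\end{align*}
\end{conjecture}

\begin{remark}\label{implication}
(i) By Proposition~\ref{injections}, the conjecture holds for every pair $\alpha,\beta$ for which \eqref{schurmap} is surjective.

(ii) The case $\alpha=\beta$ amounts to the Kleshchev--Martin conjecture on self--extensions, which is studied in \cite{GKM} and \cite{Mor}. Our counterexamples have $\alpha\ne\beta$.
\end{remark}

\section{Partitions with First Part at Most $p$}\label{small}
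By Lemma~\ref{weights}, the composition factors of $J(M)$ are governed by the action of the elements $x_\gamma$ on $M$. We begin with two lemmas about this action.

\begin{lemma}\label{loewy}
If $m\ge p$, then $x_m$ annihilates every $\Sym_m$--module of Loewy length at most two.
\end{lemma}
\begin{proof}
The element $x_m$ spans the socle of a summand $P$ of $\Bbbk\Sym_m$ which is a projective cover of the trivial module. If $x_mv\ne0$, then $y\mapsto yv$ is injective on $P$. Now $P$ is not simple, and its head and socle are both the trivial module. Since the trivial module has no non--split self--extension, $P$ has Loewy length at least three.
\end{proof}

\begin{lemma}\label{fixed}
Let $n\ge p+1$, and let $D$ be a simple $\Sym_n$--module with $x_{p+1}D=0$. If $D$ has a non--zero $\Sym_{p+1}$--fixed vector, then the restriction of $D$ to $\Sym_{p+1}$ is semisimple.
\end{lemma}
\begin{proof}
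Let $m\le n$ be maximal such that the space $U$ of $\Sym_m$--fixed vectors in $D$ is non--zero. Then $m\ge p+1$. We claim that each transposition of two of the letters $m+1,\dots,n$ acts on $U$ as $-1$.

If not, then $n\ge m+2$ and some $v\ne0$ is fixed by $\Sym_m\times\Sym_2$. For distinct $i,j\le m+2$, write $v_{ij}=gv$, where $g\in\Sym_{m+2}$ takes $\{m+1,m+2\}$ to $\{i,j\}$. For $A\subseteq\{1,\dots,m+2\}$, put
\begin{align*}
s_A=\sum_{\{i,j\}\subseteq A}v_{ij}.
\end{align*}
If $|A|=p+1$ and $i,j\in A$, then the sum of all permutations of $A$ takes $v_{ij}$ to $2\,(p-1)!\,s_A$. That sum is conjugate to $x_{p+1}$, so $s_A=0$.

Let $i,j,k,l$ be distinct. Since $m+2\ge p+3$, there is a set $B$ of $p-1$ further letters, and
\begin{align*}
0=s_{B\cup\{i,k\}}-s_{B\cup\{j,k\}}-s_{B\cup\{i,l\}}+s_{B\cup\{j,l\}}=v_{ik}-v_{jk}-v_{il}+v_{jl}.
\end{align*}
So the vector $w_i=v_{ij}+v_{ik}-v_{jk}$ does not depend on $k$ and, by symmetry, does not depend on $j$. It is therefore fixed by the stabiliser of $i$ in $\Sym_{m+2}$, and the maximality of $m$ forces $w_i=0$. Then $2v_{ij}=w_i+w_j=0$. This contradiction proves the claim.

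It follows that $D$ is a quotient of the module induced from the $\Sym_m\times\Sym_{n-m}$--module $\Bbbk\otimes\operatorname{sgn}$, which is $\bigwedge^{n-m}M^{(n-1,1)}$. On restriction to $\Sym_{p+1}$, the module $M^{(n-1,1)}$ is a direct sum of $S^{(p,1)}$ and trivial modules. Its exterior powers thus restrict to direct sums of exterior powers of $S^{(p,1)}$, and these are simple by Theorem~\ref{peel}.
\end{proof}

The next theorem was known for $\alpha_1,\beta_1<p$ by \cite{KS}, and for $\alpha=\beta$ by \cite{GKM}.
\begin{theorem}\label{positive}
Let $p$ be odd. If $\alpha$ and $\beta$ are $p$--restricted partitions of $n$ with $\alpha_1,\beta_1\le p$, then \eqref{schurmap} is an isomorphism.
\end{theorem}
\begin{proof}
Let $0\to D_\beta\to M\to D_\alpha\to0$ be exact. Apart from one $L(\alpha)$ and one $L(\beta)$, the composition factors of $J(M)$ have highest weights which are not $p$--restricted. It is enough to show that there are no such further factors, for then $J(M)$ is an extension of $L(\alpha)$ by $L(\beta)$ which maps to $M$.

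We first show that $x_{p+1}M=0$ if $n\ge p+1$. By Lemma~\ref{weights}, the element $x_{p+1}$ annihilates $D_\alpha$ and $D_\beta$. If $x_{p+1}M\ne0$, then this is a non--zero space of $\Sym_{p+1}$--fixed vectors in $D_\beta$. In that case $x_{p+1}M^*\ne0$ too, and it is a space of fixed vectors in $D_\alpha^*\cong D_\alpha$. By Lemma~\ref{fixed}, the restriction of $M$ to $\Sym_{p+1}$ has Loewy length at most two, contrary to Lemma~\ref{loewy}.

By Lemma~\ref{weights}, no weight of $J(M)$ has first coordinate greater than $p$. The only partitions with first part at most $p$ which are not $p$--restricted are the rectangles $\nu=(p^r)$. Suppose that such an $L(\nu)$ is a composition factor of $J(M)$, so that $x_\nu M\ne0$.

Let $\gamma=(p^{r-1},1^p)$, and let $H\cong\Sym_p$ permute the last $p$ letters. Then $x_\nu$ is the product of $x_\gamma$ and the sum of the elements of $H$. Lemma~\ref{loewy} shows that the $H$--module $x_\gamma M\cong J(M)_\gamma$ has at least three composition factors.

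On the other hand $L(\nu)$ is a Frobenius twist, so $L(\nu)_\gamma=0$. If $L(\alpha)_\gamma\ne0$, then $\alpha\unrhd\gamma$, and hence $\alpha=(p^{r-1},\rho)$ for a $p$--restricted partition $\rho$ of $p$. Repeated use of \eqref{slice} then gives $L(\alpha)_\gamma\cong D_\rho$. The same applies to $\beta$. Thus $J(M)_\gamma$ has at most two composition factors, a contradiction.
\end{proof}

Remark~\ref{implication} now yields the following.
\begin{corollary}\label{hemmertrue}
Conjecture~\ref{hemmer} holds whenever $m\le p$.
\end{corollary}

\section{Restriction}\label{restriction}
From here on, simple modules are labelled by $p$--regular partitions unless stated otherwise. The first lemma is a form, at the level of modules, of James's row removal theorem \cite{J3}.

\begin{lemma}\label{psi}
Let $a>m\ge1$. There is an exact functor $\Psi$ from $\Sym_{a+m}$--modules to $\Sym_m$--modules such that
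\begin{enumerate}
\item $\Psi(D^\kappa)=0$ whenever $\kappa_1>a$;
\item $\Psi(S^{(a,\rho)})\cong S^\rho$ for each partition $\rho$ of $m$;
\item $\Psi(D^{(a,\rho)})\cong D^\rho$ for each $p$--regular partition $\rho$ of $m$.
\end{enumerate}
In particular, $[S^{(a,\rho)}:D^{(a,\sigma)}]=[S^\rho:D^\sigma]$.
\end{lemma}
\begin{proof}
Put $\Psi(V)=\epsilon V$, where $\epsilon$ is the idempotent
\begin{align*}
\epsilon=\prod_{j=1}^m\tfrac12\bigl(1-(j,m+j)\bigr).
\end{align*}
The group $\Sym_m$ acts by permuting $\{1,\dots,m\}$ and $\{m+1,\dots,2m\}$ simultaneously. These definitions also make sense over $\mathbb{Z}_{(p)}$ and $\mathbb{Q}$.

A tabloid is annihilated by $\epsilon$ if some pair $j,m+j$ lies in a single row. This always happens when fewer than $m$ entries lie outside the first row, so $\epsilon M^\kappa=0$ for $\kappa_1>a$. This proves (1). Further, $\epsilon M^{(a,\rho)}$ has a basis consisting of the images of the tabloids with first row $\{m+1,\dots,m+a\}$. We obtain an isomorphism $\theta:M^\rho\to\epsilon M^{(a,\rho)}$, defined over $\mathbb{Z}_{(p)}$, which multiplies the bilinear form by $2^{-m}$.

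Over $\mathbb{Q}$, Young's rule shows that the multiplicity of $S^{(a,\sigma)}$ in $M^{(a,\rho)}$ equals that of $S^\sigma$ in $M^\rho$. The remaining constituents of $M^{(a,\rho)}$ are annihilated by $\epsilon$. As these multiplicities form a unitriangular matrix, $\epsilon S^{(a,\rho)}\cong S^\rho$ over $\mathbb{Q}$. Since $S^\rho$ occurs only once in $M^\rho$, we have $\theta(S^\rho)=\epsilon S^{(a,\rho)}$ over $\mathbb{Q}$. By purity, this equality holds over $\mathbb{Z}_{(p)}$, and so over $\Bbbk$. This proves (2).

Finally, $\epsilon$ is self--adjoint, so it takes the radical of the form on $S^{(a,\rho)}$ onto the radical of the form on $\epsilon S^{(a,\rho)}$. This proves (3).
\end{proof}

Let $\C_a$ be the class of modules, for symmetric groups of any degree, all of whose composition factors $D^\kappa$ satisfy $\kappa_1>a$. Call a module \emph{$a$--reduced} if it has no non--zero submodule or quotient in $\C_a$.

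\begin{lemma}\label{reduced}
Let $N$ be an $a$--reduced module.
\begin{enumerate}
\item The modules $e_iN$ and $e_i^{(2)}N$ are $a$--reduced.
\item If $N$ has at most one composition factor outside $\C_a$, counted with multiplicity, then $N$ is either zero or a simple module outside $\C_a$.
\end{enumerate}
\end{lemma}
\begin{proof}
As $f_iD^\kappa$ is a quotient of $f_iS^\kappa$, Theorems~\ref{james} and~\ref{branching} show that $f_i$ preserves $\C_a$. For $X\in\C_a$, adjunction gives
\begin{align*}
\Hom(X,e_iN)\cong\Hom(f_iX,N)=0,\qquad\Hom(e_iN,X)\cong\Hom(N,f_iX)=0.
\end{align*}
Direct summands of $a$--reduced modules are $a$--reduced, so (1) follows. In (2), a simple submodule $D$ of $N$ lies outside $\C_a$. Then $N/D$ lies in $\C_a$, and so is zero.
\end{proof}

\section{Jucys--Murphy Operators}\label{jm}
The operator $L_k$ acts on the trivial module as the scalar $k-1$. This limits the Specht modules in which the trivial module can occur.

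\begin{lemma}\label{trivial}
Suppose that $S^{(x,y,1^c)}$ has a trivial composition factor.
\begin{enumerate}
\item If $c\ge2$, then $y\ge p-1$.
\item If $c\ge4$, then $y\ge2p-3$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Theorem~\ref{murphy}, there is a standard tableau of shape $(x,y,1^c)$ in which every entry $k$ occupies a node of residue $k-1$. Fix $j$ with $1\le j<c$. Let $k$ be the entry at $(j+2,1)$, and let $y_j\ge1$ be the number of entries smaller than $k$ in the second row.

Both $k-1$ and $k+1$ are entries of the tableau, and their nodes have residues $-j-2$ and $-j$ respectively. The nodes directly above and below $(j+2,1)$ have residues $-j$ and $-j-2$ respectively. Since $p$ is odd, neither $k-1$ nor $k+1$ is in the first column, so both lie in the first two rows. They do not lie in the same row, since they would then be adjacent and their residues would differ by one. Thus $k-1$ is at $(2,y_j)$ or $k+1$ is at $(2,y_j+1)$, and
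\begin{align*}
y_j\equiv-j\quad\text{or}\quad y_j\equiv1-j\pmod p.
\end{align*}
Taking $j=1$ gives $y\ge y_1\ge p-1$. If $c\ge4$, then $y_3\ge y_1\ge p-1$ and $y_3$ is congruent to $-3$ or $-2$, whence $y\ge y_3\ge2p-3$.
\end{proof}

\begin{corollary}\label{twice}
If $a$ is a positive multiple of $p^2$, then $S^{(a-1,p-1,1)}$ has at least two trivial composition factors.
\end{corollary}
\begin{proof}
Let $\chi^\lambda$ be the ordinary character of $S^\lambda$. By the Murnaghan--Nakayama rule, the virtual character
\begin{align*}
\chi^{(a+p-1)}+\sum_{c=0}^{p-1}(-1)^c\chi^{(a-1,p-c,1^c)}
\end{align*}
corresponds to the product of the Schur function $s_{(a-1)}$ and the $p$--th power sum. It therefore vanishes on all $p$--regular classes. If $t_c$ is the multiplicity of the trivial module in $S^{(a-1,p-c,1^c)}$, then $1+\sum_c(-1)^ct_c=0$. Lemma~\ref{trivial} gives $t_c=0$ for $c\ge2$, and Theorem~\ref{james} gives $t_0\ge1$. Hence $t_1=1+t_0\ge2$.
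\end{proof}

\section{New Extensions for the Symmetric Groups}\label{extensions}
Throughout this section $p\ge5$. The use of the functors $e_i$ and $f_i$ to study extensions goes back to \cite{KS} and was developed in \cite{GKM}. We first construct the extensions.

\begin{proposition}\label{nonzero}
Let $a\ge3p$ be a multiple of $p$, let $n=a+2p$, and put
\begin{align*}
\lambda=(a,p,2,1^{p-2}),\qquad\mu=(a,p+1,1^{p-1}).
\end{align*}
Then $\dim\Ext^1_{\Sym_n}(D^\lambda,D^\mu)=1$.
\end{proposition}
\begin{proof}
Let $\tau=(a,p,1^p)$. By Lemma~\ref{psi} and \eqref{hookfactors}, the composition factors of $S^\tau$ outside $\C_a$ are $D^\lambda$ and $D^\mu$, each occurring once. Let $V$ be the smallest submodule of $S^\tau$ with $S^\tau/V\in\C_a$, and let $N$ be the quotient of $V$ by its largest submodule in $\C_a$. Then $N$ is $a$--reduced, has $D^\lambda$ and $D^\mu$ as composition factors, and satisfies
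\begin{align}\label{psiN}
\Psi(N)\cong\Psi(S^\tau)\cong S^{(p,1^p)}.
\end{align}
We shall show that $N$ has no other composition factor.

The removable nodes of $\tau$ are $(1,a)$, $(2,p)$ and $(p+2,1)$, of residues $-1$, $-2$ and $-1$. So $e_iN=0$ unless $i\in\{-1,-2\}$. Theorem~\ref{branching} also gives, in the Grothendieck groups,
\begin{align}\label{three}
\begin{split}
[e_{-2}S^\tau]&=[S^{(a,p-1,1^p)}],\\
[e_{-1}^{(2)}S^\tau]&=[S^{(a-1,p,1^{p-1})}],\\
[e_0e_{-1}S^\tau]&=[S^{(a,p,1^{p-2})}].
\end{split}
\end{align}

(i) \emph{Each module in \eqref{three} has exactly one composition factor outside $\C_a$.} Deleting the first row of any of the three partitions leaves a hook of size $2p-1$ or $2p-2$. By Theorem~\ref{peel} and Lemma~\ref{psi}, each Specht module has exactly one composition factor whose label has the same first part as its own. It remains to check that $S^{(a-1,p,1^{p-1})}$ has no factor $D^\kappa$ with $\kappa_1=a$. The only $(-1)$--node of $(a-1,p,1^{p-1})$ outside the first row is $(2,1)$. Such a $\kappa$ would contain both $(2,1)$ and $(1,a)$, and so would have too many $(-1)$--nodes.

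By (i) and Lemma~\ref{reduced}, each of
\begin{align}\label{simple}
e_{-2}N,\qquad e_{-1}^{(2)}N,\qquad e_0e_{-1}N
\end{align}
is either zero or a simple module outside $\C_a$. Suppose now that $N$ has a composition factor $D^\kappa$ with $\kappa_1>a$.

(ii) \emph{The only normal node of $\kappa$ is $(1,\kappa_1)$, and its residue is $-1$.} The node $(2,p)$ is a normal $(-2)$--node of $\lambda$. The nodes $(1,a)$ and $(2,p+1)$ are normal $(-1)$--nodes of $\mu$. Thus $e_{-2}D^\lambda\ne0$ and $e_{-1}^{(2)}D^\mu\ne0$. Since the first two modules in \eqref{simple} have length at most one, exactness gives $e_{-2}D^\kappa=0$ and $e_{-1}^{(2)}D^\kappa=0$. Hence $\kappa$ has at most one normal node, of residue $-1$. As $\kappa_2<2p<\kappa_1$, the node $(1,\kappa_1)$ is removable, and so normal.

It follows that $p$ divides $\kappa_1$. So either $\kappa=(n)$, or $\kappa=(a+p,\rho)$ for a $p$--regular partition $\rho$ of $p$.

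(iii) \emph{The case $\kappa=(n)$ does not occur.} Since $p\ge4$ and $p<2p-3$, Lemma~\ref{trivial} shows that $S^\tau$ has no trivial composition factor.

(iv) \emph{The case $\kappa=(a+p,\rho)$ does not occur.} Let $h$ be the multiplicity of $\rho_1$ in $\rho$, so that $1\le h<p$. The node $A=(h+1,\rho_1)$ of $\kappa$ is removable and, by (ii), is not normal. The only addable nodes which can lie above $A$ are $(1,a+p+1)$ and $(2,\rho_1+1)$. The first has residue $0$, and the residue of the second differs from that of $A$ by $h$. Therefore $A$ has residue $0$.

By Theorem~\ref{branching}, we have $e_{-1}D^\kappa\cong D^{(a+p-1,\rho)}$. The addable node in the first row of $(a+p-1,\rho)$ has residue $-1$, so $A$ is normal for this partition. Thus $e_0e_{-1}D^\kappa\ne0$. This module lies in $\C_a$, because it is a quotient of $e_0S^{(a+p-1,\rho)}$ and $a+p-2>a$. But the third module in \eqref{simple} has no composition factor in $\C_a$, a contradiction.

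We conclude that $D^\lambda$ and $D^\mu$ are the only composition factors of $N$. Neither is annihilated by $\Psi$, and the module \eqref{psiN} is indecomposable by Theorem~\ref{james}. So $N$ is a non--split extension. As the simple modules are self--dual, $\Ext^1_{\Sym_n}(D^\lambda,D^\mu)\ne0$.

For the upper bound, put $X=f_{-2}e_{-2}D^\lambda$, and let $K$ be the kernel of the surjection $X\to D^\lambda$ given by adjunction. The argument of (ii) shows that $e_{-2}D^\mu=0$, so $\Ext^1(X,D^\mu)=0$. Thus $\Ext^1(D^\lambda,D^\mu)$ is a quotient of $\Hom(K,D^\mu)$. By \eqref{three}, its dimension is at most
\begin{align*}
[f_{-2}S^{(a,p-1,1^p)}:D^\mu]=[S^\tau:D^\mu]+[S^{(a,p-1,1^{p+1})}:D^\mu].
\end{align*}
By Lemma~\ref{psi} and Theorem~\ref{peel}, the right hand side is $1+0$.
\end{proof}

Next we remove the first columns of $\lambda$ and $\mu$. For $p\ge5$, the reduction to a Specht module at the start of the following proof is a special case of a theorem in \cite{KS}.

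\begin{proposition}\label{zero}
Let $a$ be a positive multiple of $p^2$, and put
\begin{align*}
\eta=(a-1,p-1,1),\qquad\zeta=(a-1,p).
\end{align*}
Then $\Ext^1_{\Sym_{a+p-1}}(D^\eta,D^\zeta)=0$.
\end{proposition}
\begin{proof}
Suppose that $0\to D^\zeta\to M\to D^\eta\to0$ does not split, and let $\sigma=(a-1,p-2,1)$. Both removable nodes of $\zeta$ have residue $-2$. The only removable $(-3)$--node of $\eta$ is $(2,p-1)$, and it is normal. Hence $e_{-3}D^\zeta=0$ and $e_{-3}M\cong D^\sigma$. Adjunction gives a non--zero homomorphism
\begin{align*}
\varphi:f_{-3}S^\sigma\longrightarrow M,
\end{align*}
and shows that $\Hom(f_{-3}S^\sigma,D^\zeta)=0$. As $D^\zeta$ is the only non--zero proper submodule of $M$, the map $\varphi$ is surjective.

The module $f_{-3}S^\sigma$ is filtered by $S^\eta$ and $S^\pi$, where $\pi=(a-1,p-2,1,1)$. The partition $\pi$ is $p$--regular and $D^\pi$ is not a composition factor of $M$. So $S^\pi$ has no non--zero homomorphism to any subquotient of $M$, and $\varphi$ induces a surjection $S^\eta\to M$. Let $K$ be its kernel.

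By Lemma~\ref{psi} and Theorem~\ref{peel}, the composition factors $D^\kappa$ of $S^\eta$ with $\kappa_1=a-1$ are $D^\eta$ and $D^\zeta$, each occurring once. For any other factor, $\kappa$ contains the $(-1)$--node $(1,a)$. Since $\eta$ has just one $(-1)$--node outside its first row, Theorem~\ref{james} shows that such a $\kappa$ does not contain $(2,1)$. Thus every composition factor of $K$ is trivial, and $K$ consists of fixed vectors.

Corollary~\ref{twice} gives $\dim K\ge2$. However $K\subseteq M^\eta$, and the fixed vectors in a transitive permutation module form a space of dimension one. This is a contradiction.
\end{proof}

\begin{theorem}\label{main}
Let $p\ge5$, let $a$ be a positive multiple of $p^2$, and let $d\ge n=a+2p$. For the $p$--restricted partitions
\begin{align*}
\alpha=(p+1,3,2^{p-2},1^{a-p}),\qquad \beta=(p+1,2^{p},1^{a-p-1}),
\end{align*}
we have
\begin{enumerate}
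\item $\dim\Ext^1_{\Sym_n}(D_\alpha,D_\beta)=1$;
\item $\Ext^1_{\Sym_{n-p-1}}(D_{\bar\alpha},D_{\bar\beta})=0$;
\item $\Ext^1_{\GL_d}(L(\alpha),L(\beta))=0$.
\end{enumerate}
In particular, the map \eqref{schurmap} is not surjective, and Conjecture~\ref{hemmer} is false for $m=p+1$.
\end{theorem}
\begin{proof}
In the notation of Propositions~\ref{nonzero} and~\ref{zero}, the conjugates of $\alpha,\beta,\bar\alpha,\bar\beta$ are $\lambda,\mu,\eta,\zeta$ respectively. Tensoring with the sign module preserves $\Ext^1$, so (1) and (2) follow from \eqref{labels} and the two propositions. Proposition~\ref{injections} gives injections
\begin{align*}
\Ext^1_{\GL_d}(L(\alpha),L(\beta))\longrightarrow\Ext^1_{\GL_{d-1}}(L(\bar\alpha),L(\bar\beta))\longrightarrow\Ext^1_{\Sym_{n-p-1}}(D_{\bar\alpha},D_{\bar\beta}),
\end{align*}
so (3) follows from (2).
\end{proof}

By Theorem~\ref{positive} and Corollary~\ref{hemmertrue}, neither failure can occur with a smaller first part.

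\begin{example}
Let $p=5$ and $a=25$. Then
\begin{align*}
\dim\Ext^1_{\Sym_{35}}\bigl(D^{(25,5,2,1^3)},D^{(25,6,1^4)}\bigr)=1,\qquad
\Ext^1_{\Sym_{29}}\bigl(D^{(24,4,1)},D^{(24,5)}\bigr)=0.
\end{align*}
The non--split extension, or its dual, is a subquotient of $S^{(25,5,1^5)}$. Every extension between the corresponding $\GL_{35}$--modules $L(6,3,2^3,1^{20})$ and $L(6,2^5,1^{19})$ splits.
\end{example}

\begin{remark}
The obstruction in Proposition~\ref{zero} is the trivial module, labelled by $(a+p-1)$. Restoring a first column of length $p+1$ turns this label into $(a+p,1^p)$, which is not $p$--regular. Its conjugate labels a simple module for the general linear group which is annihilated by the Schur functor. The partitions \eqref{pair} were chosen to bring this about.
\end{remark}

\section{Questions}\label{questions}
Two questions are not decided by the results above.
\begin{enumerate}
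\item Is \eqref{schurmap} always surjective when $p=3$? Step (iii) in the proof of Proposition~\ref{nonzero} is not available in that characteristic.
\item Let $p$ be odd, and let $\lambda\ne\mu$ be $p$--regular partitions of $n$ such that $\lambda$ does not dominate $\mu$. Is the natural injection
\begin{align*}
\Hom_{\Sym_n}(\RAD S^\lambda,D^\mu)\longrightarrow\Ext^1_{\Sym_n}(D^\lambda,D^\mu)
\end{align*}
always bijective? This is proved in \cite{KS} for partitions with fewer than $p$ parts. It would follow in general from the surjectivity of \eqref{schurmap}, but Theorem~\ref{main} shows that a different argument is needed.
\end{enumerate}

\end{document}
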